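# Complete proper minimal surfaces in convex domains, bounded by Jordan curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Omega\subset\mathbb R^n$, $n\ge3$, be a bounded strictly convex domain. We prove that every bordered Riemann surface is a complete proper conformal minimal surface in $\Omega$ bounded by pairwise disjoint Jordan curves in $b\Omega$. This solves a problem of Alarcón, Drinovec Drnovšek, Forstnerič and López in every dimension. The same holds for Riemann surfaces of finite genus with countably many ends, none of them point ends. No smoothness of $b\Omega$ is needed, and the boundary curves can be chosen of Hausdorff dimension one.

## 1. Introduction

### Known results

Nadirashvili [14] constructed a complete bounded minimal disc in $\mathbb R^3$. Martín and Nadirashvili [13] began the study of such discs with Jordan boundary. Martín and Morales [12] found complete proper discs in strictly convex domains whose limit sets are close to a given Jordan curve. With prescribed conformal structure, the best results are the following.

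* **Jordan boundary, without properness.** Every conformal minimal immersion of a compact bordered Riemann surface is a uniform limit of continuous maps that are complete conformal minimal immersions in the interior and injective on the boundary [1, Theorem 1.1]. Alarcón and Forstnerič [5] extended this to countably many boundary curves.
* **Properness, without Jordan boundary.** Every bordered Riemann surface admits a complete proper conformal minimal immersion into any bounded $C^2$ strongly convex domain, continuous up to the boundary [1, Theorem 1.2]. This was extended to strongly minimally convex domains in $\mathbb R^3$ [2, Theorem 1.9] and to equivariant maps into the ball [6].

Problem 1.3 of [1] asks whether any complete proper minimal surface in a strictly convex domain, for instance the ball, is bounded by finitely many Jordan curves. The difficulty is noted again in [2]. Alarcón [3, Problem 1.7(a)] asks whether the surfaces with countably many ends from [5] admit complete proper immersions at all, and records that this is open even for the ball. I know of no earlier solution of either problem.

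### The new result

Let $R$ be a compact connected Riemann surface with a fixed metric. Let $(D_i)$ be a nonempty, finite or countable family of pairwise disjoint, smoothly bounded closed discs in $R$. Assume that $E=\bigcup D_i$ is closed, that $R\setminus E$ is connected, and that $\operatorname{diam}D_i\to0$ if the family is infinite. Put
$$M=R\setminus\bigcup\operatorname{int}D_i,\qquad bM=\bigcup bD_i,\qquad M^\circ=R\setminus E .$$
A *model* of $M$ is a compact bordered surface $N\supset M$ obtained from $R$ by removing finitely many (at least one) of the sets $\operatorname{int}D_i$.

Finite families give all compact bordered Riemann surfaces, and then $M$ is itself a model. By He and Schramm [11], the surfaces $M^\circ$ include all open Riemann surfaces of finite genus with countably many ends, none of which is a point end in the sense of [5].

A convex domain is *strictly convex* if its boundary contains no line segment. A *gauge* is a continuous increasing function $h$ on $[0,\infty)$ with $h(0)=0$ and $h(t)/t\to0$ as $t\to0$.

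**Theorem 1.** *Let $\Omega\subset\mathbb R^n$, $n\ge3$, be a bounded strictly convex domain, let $M$ be as above, and let $h$ be a gauge. Every $C^1$ conformal minimal immersion $F:N\to\Omega$ of a model of $M$ can be approximated, uniformly on compact subsets of $M^\circ$, by continuous maps $\tilde F:M\to\overline\Omega$ such that:*

1. *$\tilde F:M^\circ\to\Omega$ is a complete proper conformal minimal immersion with the flux of $F$;*
2. *$\tilde F:bM\to b\Omega$ is a topological embedding;*
3. *$\tilde F(bM)$ has Hausdorff dimension one and zero $h$-Hausdorff measure;*
4. *if $n\ge5$, then $\tilde F$ is injective on $M$.*

*Moreover, for every $\varepsilon>0$ there is $\eta>0$, depending only on $\Omega$ and $\varepsilon$, such that one can also achieve $|\tilde F-F|<\varepsilon$ on $M$ in each of two cases:*

* *$F|_{bM}$ is within $\eta$ of an embedding $bM\to b\Omega$;*
* *$n\ge4$ and $F(bM)$ lies within $\eta$ of $b\Omega$.*

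Maps $F$ always exist: scale down any conformal minimal immersion of $N$. So the theorem solves [1, Problem 1.3] for every conformal type. It also answers [3, Problem 1.7(a)] for bounded strictly convex domains when $\operatorname{diam}D_i\to0$, in particular for circle domains. Nonconvex targets are not treated here. Strict convexity cannot simply be dropped, since the conclusion fails for polyhedra (see [1, §1]).

Applying the last assertion to slight contractions of $F$ gives a sharp approximation statement.

**Corollary 2.** *Let $M$ be a compact bordered Riemann surface and $F:M\to\overline\Omega$ a $C^1$ conformal minimal immersion with $F(bM)\subset b\Omega$. Then $F$ is a uniform limit of maps as in Theorem 1, with no condition on the flux, if and only if $F|_{bM}$ is a uniform limit of embeddings into $b\Omega$. For $n\ge4$ this always holds.*

### Method

The main difficulty is $n=3$. There $b\Omega$ is a two-sphere, so the self-crossings created by Riemann–Hilbert deformations are stable.

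We show that a boundary arc can be pushed into any connected open set whose disc hull contains it (§§3–4). We then construct arbitrarily many *disjoint* small subsets of $b\Omega$ whose hulls contain the *same* compact set (§5). These sets are strung into a necklace that keeps distant boundary arcs apart (§6).

Several ideas come from earlier work. The square-root ansatz and the period correction in §3 follow [1, 4]. Inserting loops extends the exposing of points in [9]. Hulls defined by minimal discs are studied in [8]. The doubled disc in §5 is suggested by bridge-principle examples such as Hall's [10]. The treatment of completeness for infinitely many ends follows [5].

## 2. Conventions and quoted results

Put $S=b\Omega$ and assume $0\in\Omega$. Radial projection identifies $S$ with a round sphere by a bi-Lipschitz map, and "polygonal" refers to such an identification. We write $A_\delta$ for the open $\delta$-neighbourhood of $A\subset\mathbb R^n$. A *Jordan disc* is a homeomorphic image of $\overline{\mathbb D}$, and $\mathbb T=b\mathbb D$.

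Let $\Lambda(A)$ be the infimum of $\sum h(\operatorname{diam}U_i)$ over countable open covers of $A$. It has the same null sets as the $h$-Hausdorff measure, and it vanishes on sets of $\sigma$-finite length. If $A$ is compact and $\Lambda(A)<\beta$, then $\Lambda(A_\delta)<\beta$ for small $\delta$.

"CMI" means conformal minimal immersion, of class $C^1$ up to the boundary. A *minimal disc* is a CMI defined near a closed round disc. The dot denotes the complex bilinear product on $\mathbb C^n$. A CMI has the form $X=\operatorname{Re}\int\phi$, where $\phi=2\partial X$ is holomorphic, nowhere zero, and null: $\phi\cdot\phi=0$. The imaginary periods of $\phi$ give the flux.

We regard a compact bordered surface $N$ as a domain in its double, and use the following results.

**(F1)** [1, Theorem 4.5], [7, Theorem 3.6.1]. Every CMI of $N$ is a $C^1$ limit of nonflat CMIs with the same flux, defined near $N$. For $n\ge5$ these can be chosen to be embeddings.

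**(F2)** [1, Lemma 4.1 and Theorem 4.5]. Given $p_0\in\operatorname{int}N$ and $L>0$, every CMI of $N$ is a uniform limit of CMIs with the same flux for which the intrinsic distance from $p_0$ to $bN$ exceeds $L$.

**(F3)** (Douglas and Radó; see [15].) A rectifiable Jordan curve in $\mathbb R^n$ is spanned by a continuous map of $\overline{\mathbb D}$ that is harmonic and weakly conformal inside and maps $\mathbb T$ homeomorphically onto the curve. Its area is at most that of any Lipschitz spanning disc. For $n=3$ it is an immersion inside (Osserman and Gulliver [16]).

Let $T\subset bN$ be compact. We say that $X$ *can be modified at $T$* to have a property if the following holds. For every neighbourhood $U$ of $T$ and every $\varepsilon>0$, some CMI $X'$ with the flux of $X$ has the property and satisfies $|X'-X|<\varepsilon$ on $N\setminus U$.

In successive modifications we always take $U$ and $\varepsilon$ small enough to keep the open conditions already obtained on compact sets disjoint from $T$.

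## 3. A Riemann–Hilbert lemma for arbitrary discs

Let $I\subset bN$ be a point or a compact arc. Choose a holomorphic coordinate $z$ near $I$ in which $N=\{\operatorname{Im}z\ge0\}$ and $I=\{0\}$ or $I=[-1,1]$. Let $\pi$ be the nearest-point retraction onto $I$. We define a closed disc $\Delta\ni0$ and functions $u_\nu$, $\nu\in\mathbb N$.

*If $I$ is a point,* put $\Delta=\{|\xi-\frac12|\le\frac12\}$ and $u_\nu(z)=(1-i\nu z)^{-1}$. As $x$ runs through $\mathbb R$, the point $u_\nu(x)$ runs once through $b\Delta\setminus\{0\}$, and $u_\nu(0)=1$.

*If $I$ is an arc,* put $\Delta=\overline{\mathbb D}$. Let $j:\mathbb C\setminus I\to\mathbb D\setminus\{0\}$ be the inverse of $w\mapsto\frac12(w+w^{-1})$, extended to $I$ from above. Then
$$j(I)\subset\mathbb T,\qquad j([1,\infty))\subset[0,1],\qquad j((-\infty,-1])\subset[-1,0].$$
Put $u_\nu(z)=j(z+i\delta_\nu)^{2\nu+1}$, where $\delta_\nu\downarrow0$ so fast that $u_\nu-j^{2\nu+1}\to0$ uniformly on $\mathbb R$. Note that $j'=-2j^2/(1-j^2)$ has a holomorphic square root.

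In both cases $u_\nu'=\lambda_\nu^2$, where $u_\nu$ and $\lambda_\nu$ are holomorphic off a downward translate of $I$. Both sequences tend to zero locally uniformly on $\mathbb C\setminus I$. Also, $u_\nu$ maps the closed upper half-plane into $\Delta$, so Cauchy's estimate gives
$$|\lambda_\nu(z)|\le(\operatorname{Im}z)^{-1/2}\qquad(\operatorname{Im}z>0).\tag{1}$$

**Lemma 3.** *Let $X:N\to\mathbb R^n$ be a CMI. Let $Y_x$, $x\in I$, be a continuous family of CMIs of a neighbourhood of $\Delta$, with $Y_x(0)=0$. For every $\varepsilon>0$ and all large $\nu$ there is a CMI $X'$ with the flux of $X$ such that*
$$|X'(z)-X(z)-Y_{\pi(z)}(u_\nu(z))|<\varepsilon\quad\text{on }N.$$
*The last term is read as zero outside a fixed small neighbourhood of $I$.*

For $n>3$, the corresponding result in [1] allows only planar discs.

*Proof.* By (F1), assume that $X$ is nonflat and defined near the closure of a slightly larger open bordered surface $\tilde N$. Near $I$ write $\phi=2\partial X=\Phi\,dz$. Put $\Psi(x,\xi)=2\partial_\xi Y_x(\xi)$.

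*Step 1: a normal form.* There is $w(x,\xi)$, continuous in $x$ and holomorphic in $\xi$, with $w\cdot\Psi=1$. Indeed, solve this Bézout equation for one $x$, renormalize for nearby $x$, and use a partition of unity on $I$. Since $\Psi_\xi\cdot\Psi=0$, the skew matrix
$$A=\Psi_\xi w^T-w\Psi_\xi^T\quad\text{satisfies}\quad A\Psi=\Psi_\xi.\tag{2}$$

Approximate $A$ on $I\times\Delta$ by a skew polynomial matrix $\tilde A(z,\xi)$. Solve $G_\xi=\tilde AG$ with $G(z,0)=\mathrm{Id}$. Then $G$ is entire, with values in $SO(n,\mathbb C)$.

Approximate $\Psi(x,0)$ by a real-analytic path $V(x)$ of nonzero null vectors. After applying a generic element of $SO(n,\mathbb C)$ near the identity, we have $V\cdot\Phi\ne0$ on $I$, because the excluded condition has real codimension two. Extend $V$ holomorphically and put
$$P(z,\xi)=\int_0^\xi G(z,s)V(z)\,ds .$$
By continuous dependence for linear differential equations, we may assume
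$$|\operatorname{Re}P(z,\xi)-Y_{\pi(z)}(\xi)|<\varepsilon/2\qquad(\xi\in\Delta,\ z\text{ near }I).\tag{3}$$

*Step 2: the local solution.* The space $\{\Phi,V\}^\perp$ is nondegenerate of dimension $n-2\ge1$. Project a generic constant vector to it and normalize. This gives $W$, holomorphic near $I$, with $W\cdot W=1$ and $W\cdot\Phi=W\cdot V=0$.

Choose $\kappa$ with $\kappa^2=-2/(V\cdot\Phi)$, and put $L=\kappa(WV^T-VW^T)$. Then $L$ is skew, $L^2\Phi=2V$, and $LV=0$. Define
$$g_\nu(z)=G(z,u_\nu(z))\exp\big(\lambda_\nu(z)L(z)\big)\in SO(n,\mathbb C).$$
Then $g_\nu\Phi=G(z,u_\nu)(\Phi+\lambda_\nu L\Phi+u_\nu'V)$. Since $G(z,0)=\mathrm{Id}$ and $P_z(z,0)=0$, on the part of $N$ near $I$ we have
$$\Big|g_\nu\Phi-\Phi-\frac{d}{dz}P(z,u_\nu(z))\Big|\le C(|u_\nu|+|\lambda_\nu|).$$

Fix loops $\gamma_1,\dots,\gamma_l$ in $\operatorname{int}N$ forming a bouquet onto which $N$ deformation retracts. Take thin open rectangles $B_0\Subset B_1\Subset B_2$ around $I$ that miss these loops. Integrate the last estimate from a point on the top side of $B_1$, first horizontally and then vertically. By (1) and the convergence off $I$,
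$$\int g_\nu\phi=\int\phi+P(z,u_\nu(z))+o(1)\quad\text{uniformly on }N\cap\overline B_1.\tag{4}$$

*Step 3: gluing.* On the annulus $B_2\setminus\overline B_0$ we have $g_\nu\to\mathrm{Id}$ uniformly. Every bounded holomorphic function on this annulus is a difference of bounded holomorphic functions on $\tilde N\setminus\overline B_0$ and on $B_2$: cut off and solve a $\bar\partial$-equation.

Apply the implicit function theorem to $(a,b)\mapsto\log(e^{-a}e^b)$ on the corresponding Banach spaces of skew matrices. It gives the Cartan splitting $g_\nu=\alpha_\nu^{-1}\beta_\nu$. Here $\alpha_\nu$ and $\beta_\nu$ are holomorphic maps into $SO(n,\mathbb C)$, defined on $B_2$ and $\tilde N\setminus\overline B_0$ respectively, and they tend uniformly to $\mathrm{Id}$. The forms $\alpha_\nu g_\nu\phi$ and $\beta_\nu\phi$ patch to a nowhere vanishing null form $\phi_\nu$ on $N$.

*Step 4: periods.* The period vectors of the forms $fB\phi$, with $f$ holomorphic on $\tilde N$ and $B$ a constant skew matrix, span $(\mathbb C^n)^l$. To see this, note that by Mergelyan's theorem $f$ can approximate any continuous function on the bouquet. Also, the vectors $B\phi(p)$ fill $\phi(p)^\perp$, and along any arc these hyperplanes span $\mathbb C^n$ because $X$ is nonflat.

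So there is a finite product $s_t=\prod_k\exp(t_kf_kB_k)$ such that the period map of $s_t\phi$ is a submersion at $t=0$. Since $\phi_\nu\to\phi$ on the loops, there are $t_\nu\to0$ such that $s_{t_\nu}\phi_\nu$ has the same periods as $\phi$. Let $X'$ be the real part of its integral, equal to $X$ at a point outside $B_2$.

Outside $B_1$ we have $X'\to X$ uniformly. On $N\cap\overline B_1$, the primitives in (4) are uniformly bounded and $s_{t_\nu}\alpha_\nu\to\mathrm{Id}$ in $C^1$. Integration by parts shows that this factor changes the primitives by $o(1)$. Now (3) and (4) give the claim. ∎

## 4. Pushing the boundary into an open set

**Lemma 4.** *Every loop in $\mathbb R^n$ can be uniformly approximated, up to reparametrization, by boundary curves of minimal discs.*

*Proof.* Approximate the loop by a smooth Jordan curve, apply (F3), and restrict to a slightly smaller disc. For $n\ge4$ we must remove branch points.

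Write the complex derivative as $p\Psi$, with $p$ a polynomial and $\Psi$ nowhere zero. Solving $G'=AG$ with $A$ as in (2) gives $\Psi=GV$, where $G$ has values in $SO(n,\mathbb C)$ and $V$ is constant. As $n\ge4$, there is a null vector $V'$ orthogonal to $V$ and independent of it. For small $t\neq0$, the map $G(pV+tV')$ is null, nowhere zero, and close to $p\Psi$. Integrate it. ∎

**Lemma 5 (inserting a loop).** *Let $p\in bN$. Let $\gamma^-$ be a path from $X(p)$ to a point $y$, and $\gamma^+$ a path from $y$ to $X(p)$. Given $\varepsilon>0$, one can modify $X$ at $p$ as follows. There are arbitrarily short arcs $J^-,J^+\subset bN$, ending and starting at $p$, such that $X'|_{J^\pm}$ is $\varepsilon$-close to a reparametrization of $\gamma^\pm$, and $|X'-X|<\varepsilon$ on the rest of $bN$.*

*Proof.* Use Lemma 4, a Möbius transformation and a small translation. We obtain a minimal disc $Y$ on $\Delta=\{|\xi-\frac12|\le\frac12\}$ with $Y(0)=X(p)$, whose boundary arcs from $0$ to $1$ and from $1$ to $0$ approximate $\gamma^-$ and $\gamma^+$. Choose $J^\pm$ so short that $X$ is nearly constant on them. Apply the point case of Lemma 3 to $Y-Y(0)$. ∎

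For a connected open set $O\subset\mathbb R^n$, let $H(O)$ be the union of the images of all minimal discs with boundary in $O$. It is connected, contains $O$, and lies in the convex hull of $O$. It is open, because discs can be translated.

**Lemma 6 (absorption).** *Let $O$ be connected and open.*

*(a) Let $I\subset bN$ be an arc with $X(I)\subset H(O)$ whose endpoints are mapped into $O$. Then $X$ can be modified at a compact subarc of the interior of $I$ so that $X'(I)\subset O$.*

*(b) Let $C$ be a component of $bN$ with $X(C)\subset H(O)$. Then $X$ can be modified at $C$ so that $X'(C)\subset O$.*

*Proof.* Call an arc $J$ *simple* if there are a minimal disc $Y$, a number $r>0$, and a continuous map $c:J\to\overline{\mathbb D}$ such that
$$Y(\mathbb T)_r\subset O,\qquad |X-Y\circ c|<r\ \text{ on }J,\qquad |c|=1\ \text{ at both ends of }J.$$
This condition is stable under reparametrization and under small uniform changes of $X|_J$.

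*The simple case.* Change $c$ slightly so that $|c|<1$ and $c$ is constant near each end of $J$. We can put these two constant values as close to $\mathbb T$ as we like, while keeping $e=X-Y\circ c$ bounded by a fixed $r'<r$.

Let $[-1,1]$ be a subarc of the interior of $J$ outside which $c$ is locally constant. Choose a continuous $\omega:[-1,1]\to\mathbb T$ with $\omega(\pm1)=\pm c(\pm1)/|c(\pm1)|$. Put
$$m_x(\xi)=\frac{c(x)+\omega(x)\xi}{1+\overline{c(x)}\,\omega(x)\xi},\qquad Y_x=Y\circ m_x-Y(c(x)).$$
By Lemma 3, the new map on $J$ is arbitrarily close to
$$e(x)+Y\big(m_{\pi(x)}(j(x)^{2\nu+1})\big).$$
On $[-1,1]$ the argument of $Y$ lies in $\mathbb T$. On the rest of $J$ it lies on the short radial segment from $c(\pm1)$ to $\mathbb T$. Hence $X'(J)\subset O$.

*Proof of (a).* Divide $I$ into consecutive arcs $I_1,\dots,I_m$ with $X(I_1\cup I_m)\subset O$, so that for $1<k<m$
$$X(I_k)\subset B(Y_k(\xi_k),r_k),\qquad Y_k(\mathbb T)_{r_k}\subset O$$
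for some minimal disc $Y_k$, point $\xi_k$, and $r_k>0$. For an endpoint $p$ of such an $I_k$, the path
$$\tau_{k,p}(t)=X(p)-Y_k(\xi_k)+Y_k((1-t)\xi_k+t),\qquad 0\le t\le1,$$
joins $X(p)$ to $O$. For $k=1,m$ use constant paths.

At $p=I_k\cap I_{k+1}$, insert the loop that follows $\tau_{k,p}$, then a path in $O$, then $\tau_{k+1,p}$ backwards. After this, $I$ is a concatenation of simple arcs and arcs mapped into $O$. On the simple arc around $I_k$, the map $c$ runs from $1$ to $\xi_k$, waits there, and returns. Apply the simple case to each of these arcs.

*Proof of (b).* At two points of $C$, insert loops in $H(O)$ with $y\in O$. Then apply (a) to the two arcs between these points. ∎

**Lemma 7.** *Let $O$ be connected and open.*

*(a) $H(H(O))=H(O)$.*

*(b) Let $Y$ be a CMI of a simply connected planar domain, and $W$ a relatively compact open subset of it. If $Y(bW)\subset H(O)$, then $Y(W)\subset H(O)$.*

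*(c) Let $K\subset H(O)$ be a compact subset of an affine subspace $L$ with $\dim L\ge2$. Then every bounded component of $L\setminus K$ lies in $H(O)$.*

*Proof.* (a) Let $Y(\mathbb T)\subset H(O)$ and $\xi\in\mathbb D$. By compactness, $Y(\mathbb T)\subset H(O')$ for some connected open $O'\Subset O$. Lemma 6(b), followed by a slight shrinking of the parameter disc, gives minimal discs with boundary in $O'$ passing arbitrarily near $Y(\xi)$. A small translation of one of them passes through $Y(\xi)$ and has boundary in $O$.

(b) Each point of $W$ is surrounded by a smooth Jordan curve lying arbitrarily near $bW$. Apply the Riemann mapping theorem and (a).

(c) Apply (b) to a 2-plane in $L$ through the given point. ∎

We also need to know where interior points go.

**Lemma 8.** *Let $A\subset N$ be compact, let $O'$ be connected and open, and suppose $X(A)\subset H(O')$. One can retain $X'(A)\subset H(O')$ in Lemma 5 if the loop lies in $H(O')$, and in Lemma 6 if $O\subset O'$. This can be done for finitely many pairs $(A,O')$ at once.*

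*Proof.* Each application of Lemma 3 changes $X$ arbitrarily little outside a small neighbourhood of the point or arc. Inside that neighbourhood, the new values are arbitrarily close to a fixed compact set.

For an insertion this set is $Y(\Delta)$, which lies in $H(O')$ by Lemma 7(a). For a simple arc it is $Y(\overline{\mathbb D})+e(J)$, which lies in $H(O)$. Finally, all loops used in Lemma 6 lie in $H(O)$. ∎

For a compact set $Z$, define
$$\widehat Z=\bigcap\{H(O):O\supset Z\text{ connected and open}\}.$$
This hull is monotone in $Z$ and commutes with dilations.

## 5. Disjoint sets with overlapping hulls

**Lemma 9.** *Let $n=3$. Every nonempty open subset of $S$ contains disjoint Jordan discs $U_1,U_2$ with $\widehat U_1\cap\widehat U_2\neq\emptyset$.*

*Proof.* Convex surfaces are differentiable almost everywhere, so the open set contains a point with a unique supporting plane. In this proof only, take that point as the origin, with $\Omega\subset\{x_3>0\}$. For every $c>0$ there is then $r>0$ with
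$$\{x:x_3\ge c|x|,\ 0<|x|<r\}\subset\Omega.\tag{5}$$

By strict convexity, for small $d>0$ the cap $\Sigma=S\cap\{x_3\le d\}$ lies in the given open set. Put $C=\overline\Omega\cap\{x_3\le d\}$. Its boundary consists of $\Sigma$ and a flat base.

Let $P$ be the plane spanned by $e_1$ and $v=(0,\sin\theta_0,\cos\theta_0)$. Choose $\theta_0<\pi/2$ so close to $\pi/2$ that $P\cap\overline\Omega\subset\{x_3<d/4\}$. By (5), $P$ meets $\Omega$.

*Step 1: a bent catenoid.* On the strip $\zeta=s+i\tau$, $|\tau|\le2\pi/3$, put $\theta(\zeta)=\theta_0(1-e^{-a^2\zeta^2})$, where $0<a<1$. Let $Y=\operatorname{Re}Z$, where
$$\begin{aligned}Z_1&=-i\sinh\zeta,\\ Z_2&=\sin\theta\cosh\zeta+\int_0^\zeta(1-\theta'\cosh)\cos\theta,\\ Z_3&=\cos\theta\cosh\zeta-\int_0^\zeta(1-\theta'\cosh)\sin\theta .\end{aligned}$$
The derivative
$$Z'=(-i\cosh\zeta,\ \cos\theta+\sin\theta\sinh\zeta,\ -\sin\theta+\cos\theta\sinh\zeta)$$
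is null and nowhere zero, so $Y$ is a CMI.

On the strip, $\theta=O(1)$, $\theta'=O(a)$ and $\theta=O(a|\zeta|)$, with constants independent of $a$. So the integral in $Z_3$ is $O(a\cosh s)$, and
$$Y_1=\cosh s\,\sin\tau,\qquad Y_3=\cosh s\,\big(\cos\theta(s)\cos\tau+O(a)\big),\qquad |Y|=O(\cosh s).$$
Since $\cos\theta(s)\ge\cos\theta_0>0$, we can fix $a$ and $c>0$ so that
$$Y_3<0\ \text{ for }\tau=\pm2\pi/3,\qquad Y_3\ge c|Y|>0\ \text{ for }\tau=0.\tag{6}$$
Fix $r$ as in (5) for this $c$.

As $|s|\to\infty$, we have $\theta\to\theta_0$ and $\theta'\to0$. Hence $Y/\cosh s\to\sin\tau\,e_1+\cos\tau\,v$ uniformly in $\tau$. Let $R_t$ be the part of the strip where $t\cosh s\le2\operatorname{diam}\Omega$. It follows that
$$\sup_{R_t}\big|tY-t\cosh s\,(\sin\tau\,e_1+\cos\tau\,v)\big|\to0\qquad(t\downarrow0).\tag{7}$$
By (6) and (7), $tY$ maps $bR_t$ outside $\overline\Omega$ for small $t$.

Use $(t\cosh s,\tau)$ as polar coordinates on the half $s>0$. By (7), $tY$ converges to the standard parametrization of a sector of $P$ containing $P\cap\Omega$. The plane $P$ is not vertical. By stability of the planar degree, there is therefore a fixed disc $B\subset\mathbb R^2$ such that, for all small $t$,
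$$B\subset\operatorname{pr}\big(tY(R_t)\cap\Omega\cap\{x_3<d/2\}\big),\tag{8}$$
where $\operatorname{pr}(x)=(x_1,x_2)$.

*Step 2: the disc $U_1$.* For small $\mu>0$, the band $S\cap P_\mu$ is an open annulus in the interior of $\Sigma$. Its area tends to zero with $\mu$. The plane $\{x_1=0\}$ meets it in two crossing arcs. Let $\gamma$ be the one through the origin. For small $\mu$ it lies in $B(0,r)$.

We have $Y_1=0$ only where $\tau=0$. So (5) and (6) show that $tY(R_t)$ misses $\gamma$. Fix $t$ so small that also $tY(R_t)\subset P_\mu$. The compact set $tY(R_t)\cap S$ then lies in the open topological disc $(S\cap P_\mu)\setminus\gamma$, and hence in a Jordan disc $U_1\subset S\cap P_\mu$. Lemma 7(b), applied to the preimage of $\Omega$ in $R_t$, gives
$$tY(R_t)\cap\Omega\subset\widehat U_1.\tag{9}$$

*Step 3: the disc $U_2$.* Cut the annulus $\operatorname{int}\Sigma\setminus U_1$ along a crosscut of zero area. Exhaust the resulting open disc by Jordan discs that are polygonal in $bC$. This gives such a disc $U_2\subset\Sigma\setminus U_1$ with
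$$\beta:=\operatorname{area}(\Sigma\setminus\operatorname{int}U_2)<\operatorname{area}(S\cap P_\mu)+\mu.$$

Let $\Pi\subset C$ be the least-area disc spanning $bU_2$, given by (F3). Restricting it to smaller discs shows that $\Pi\subset\widehat U_2$. Let $b$ be the area of the base of $C$. Comparison with the Lipschitz disc $bC\setminus\operatorname{int}U_2$ gives $\operatorname{area}\Pi\le b+\beta$.

Put $w=d-x_3$, and fix $\kappa>0$ with $\kappa(w^2+x_1^2+x_2^2)\le1$ on $C$. Let $\omega$ be the exterior derivative of $\frac12(1-\kappa w^2)(x_1dx_2-x_2dx_1)$. On $C$,
$$|\omega|^2=(1-\kappa w^2)^2+\kappa^2w^2(x_1^2+x_2^2)\le1-\kappa w^2 .$$
On the base, $\omega$ is the area form.

Stokes' theorem applies to $\Pi$, because the images of concentric circles converge uniformly to $bU_2$ and have bounded length. With suitable orientations it gives $\int_\Pi\omega=\int_{bC\setminus U_2}\omega\ge b-\beta$. Therefore $\int_\Pi\kappa w^2/2\le2\beta$, and
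$$\operatorname{area}\big(\Pi\cap\{x_3\le d/2\}\big)\le\frac{16\beta}{\kappa d^2}.$$

So if $\mu$ is small, the projections of $\Pi\cap\{x_3\le d/2\}$ and of $\Sigma\setminus\operatorname{int}U_2$ do not cover $B$. By (8) and (9), there is a point $y\in\widehat U_1\cap\Omega$ whose downward vertical ray misses $\Pi$ and crosses $S$ in $\operatorname{int}U_2$.

This ray crosses the closed surface $U_2\cup\Pi$ exactly once, so that surface has winding number $\pm1$ about $y$. Thus $y$ lies in a bounded component of its complement. Lemma 7(c) gives $y\in\widehat U_2$. ∎

We use the Schoenflies theorem freely, together with two standard facts about a two-sphere $S$.

* Finitely many distinct points of a connected open set can be moved to any prescribed distinct points of it by a homeomorphism compactly supported in that set.
* A Jordan disc can be shrunk into any neighbourhood of one of its interior points by a homeomorphism supported in any given neighbourhood of the disc.

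**Lemma 10.** *Let $n=3$. For every $\varepsilon>0$ there is $\vartheta(\varepsilon)\in(0,\varepsilon)$ with the following property. Let $U_1,\dots,U_m\subset S$ be disjoint Jordan discs, and let $V_i\subset S$ be nonempty open sets with $\operatorname{diam}(U_i\cup V_i)<\vartheta(\varepsilon)$. Then some homeomorphism $g$ of $S$ satisfies $|g-\mathrm{id}|<\varepsilon$ and $g(U_i)\subset V_i$ for all $i$.*

*Proof.* Cover $S$ by three families of connected open sets of diameter less than $\varepsilon/4$, with the sets in each family pairwise disjoint. Open vertex stars in the barycentric subdivision of a fine triangulation will do. Let $\vartheta<\varepsilon/4$ be a Lebesgue number of this cover. Assign to each $i$ a member containing $U_i\cup V_i$.

Choose points $x_i\in\operatorname{int}U_i$ and $y_i\in V_i$, all distinct. Move $x_i$ to $y_i$ by a homeomorphism supported in the assigned member and fixing $x_k,y_k$ for $k\ne i$. Perform these moves one family at a time. Each of the three rounds displaces points by less than $\varepsilon/4$. Call the composition $g_1$.

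Precompose $g_1$ with homeomorphisms shrinking $U_i$ into $g_1^{-1}(V_i)$, supported in disjoint sets of diameter less than $\vartheta$. ∎

For $q\in S$, choose an affine function $\ell_q$ with unit gradient that vanishes at $q$ and is positive on $\Omega$. By strict convexity and compactness, the diameters of the sets $\overline\Omega\cap\{\ell_q\le3\eta\}$ tend to zero uniformly in $q$ as $\eta\to0$. We take $\eta$ so small that every hyperplane $\{\ell_q=3\eta\}$ meets $\Omega$. The cap
$$\Sigma(q)=S\cap\{\ell_q<3\eta\}$$
is then a connected neighbourhood of $q$ in $S$.

**Proposition 11.** *Let $q_1,\dots,q_m\in S$, let $K_j\subset\Omega\cap B(q_j,\eta)$ be compact, and let $\beta>0$. There are pairwise disjoint compact sets $T_j\subset\Sigma(q_j)$ with*
$$K_j\subset\widehat T_j,\qquad \Lambda\Big(\bigcup T_j\Big)<\beta.$$
*For $n\ge4$, each $T_j$ is a finite union of rectifiable closed curves. For $n=3$, each $T_j$ is a finite union of disjoint Jordan discs.*

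*Proof for $n\ge4$.* Each point of $K_j$ is interior to an $n$-simplex in $\Omega$ whose 2-faces span planes that meet $\overline\Omega$ only in $\{\ell_{q_j}<2\eta\}$. To find one, take a small simplex none of whose 2-faces is parallel to $\nabla\ell_{q_j}$, and compress it in that direction.

Cover each $K_j$ by the interiors of finitely many such simplices. After generic perturbations and translations, planes belonging to different simplices meet in at most one point, and that point is not on $S$. Let $T_j$ be the intersection of $S$ with the planes belonging to $K_j$.

By Lemma 7(c), $\widehat T_j$ contains the 2-faces. By the same lemma and induction on dimension, it contains the simplices.

*Proof for $n=3$.* Put $C_j=\overline\Omega\cap\{\ell_{q_j}\le2\eta\}$. Choose $\mu>0$ with $\operatorname{dist}(K_j,bC_j)>5\mu$ for all $j$. The cap $S\cap C_j$ is bi-Lipschitz to a hemisphere. Triangulate it with rectifiable edges and triangles of diameter less than $\mu$. Let $G_j$ be the 1-skeleton.

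Take $0<\nu<\mu$ small, and put $\vartheta=\vartheta(\nu)$. Subdivide all edges into edges of diameter less than $\vartheta/10$. We treat the $G_j$ as disjoint abstract graphs, although they may cross in $S$. Make the following choices.

* For each vertex $v$, choose a Jordan disc $V_v\subset S\cap B(v,\vartheta/10)$. Take all these discs disjoint.
* For each edge $e=vw$, use Lemma 9 to choose Jordan discs $U_{e,v},U_{e,w}$ within $\vartheta/10$ of $e$ whose hulls meet. Take all these discs disjoint from one another.

Lemma 10 gives $g$ with $|g-\mathrm{id}|<\nu$ and $g(U_{e,v})\subset V_v$. The Jordan discs $T_v=g^{-1}(V_v)\subset B(v,2\nu)$ are pairwise disjoint. Moreover, $\widehat T_v\cap\widehat T_w\ne\emptyset$ for every edge $vw$.

Let $T_j$ be the union of the $T_v$ over the vertices of $G_j$. Since $T_j\subset(G_j)_{2\nu}$, the conditions on its location and on $\Lambda$ hold for small $\nu$.

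Let $O\supset T_j$ be connected and open. For an edge $vw$ and small $\delta$, the set $H((T_v)_\delta)\cup H((T_w)_\delta)$ is a connected open subset of $H(O)\cap B(v,3\nu)$. So there is a continuous map $f:G_j\to H(O)$ with $f(v)\in T_v$ and $|f-\mathrm{id}|<4\nu$.

Consider a face of $bC_j$, that is, one of the triangles or the flat base. Let $W$ be the $4\nu$-neighbourhood of its convex hull. By Lemma 4, the restriction of $f$ to the boundary of the face is homotopic in $H(O)\cap W$ to the boundary of a minimal disc. That disc lies in $H(O)\cap W$, by Lemma 7(a) and convexity of $W$. So $f$ extends over the face with values in $H(O)\cap W$.

We obtain $f:bC_j\to H(O)$. The linear homotopy from $f$ to the inclusion stays within $5\mu$ of $bC_j$, so it misses $K_j$. Hence $f$ has winding number $\pm1$ about each point of $K_j$. Lemma 7(c) gives $K_j\subset H(O)$. ∎

## 6. Necklaces

A *partition* of $bN$ is a decomposition into finitely many compact arcs with disjoint interiors, at least four on each component.

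A *necklace* for a partition $\mathcal P$ is a family of continua $Q_J\subset S$, $J\in\mathcal P$, called *beads*. We require that two beads meet exactly when their arcs meet. For $n=3$ we also require that the beads are Jordan discs and that adjacent beads meet in a single point, their *junction*.

In the next proposition it is essential that the beads are chosen before $\delta$.

**Proposition 12.** *For every $\varepsilon>0$ there is $\eta(\varepsilon)\in(0,\varepsilon)$, depending only on $\Omega$ and $\varepsilon$, with the following property.*

*Let $X:N\to\Omega$ be a CMI, $\sigma:bN\to S$ an embedding, and $\mathcal P$ a partition. Suppose that for each $I\in\mathcal P$ we have a compact set $A_I\subset N$ and a point $q_I$ with*
$$A_I\cap bN=I,\qquad q_I\in\sigma(I),\qquad X(A_I)\subset B(q_I,\eta(\varepsilon)).\tag{10}$$
*Then there is a finite family $\mathcal Q$ of continua of diameter less than $\varepsilon$, with $\Lambda(\bigcup\mathcal Q)<\varepsilon$, such that the following holds for every $\delta>0$.*

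*One can modify $X$ at $bN$ to $X':N\to\Omega$, and find a refinement $\mathcal P'$ of $\mathcal P$, a labelling $\mathcal Q=(Q_J)_{J\in\mathcal P'}$ as a necklace, and connected open sets $O_J\subset\Omega\cap(Q_J)_\delta$, such that:*

*(a) $Q_J\subset\sigma(I)_\varepsilon$ whenever $J\subset I\in\mathcal P$;*

*(b) $X'(J)\subset O_J$;*

*(c) $X'(A_I)\subset H(O^I)$, where $O^I$ is the union of the $O_J$ with $J$ contained in $I$ or in one of the two arcs of $\mathcal P$ adjacent to $I$.*

*Proof.* Choose $\eta$ so that all caps $\Sigma(q)$ have diameter less than $\varepsilon/4$, and less than $\vartheta(\varepsilon/4)$ if $n=3$. We may assume that $q_I$ is the image of an interior point of $I$. Let $K_I\subset\Omega\cap B(q_I,\eta)$ be a compact neighbourhood of $X(A_I)$. Take the sets $T_I$ from Proposition 11 with $\beta=\varepsilon$.

We first construct a necklace for an auxiliary refinement $\mathcal P^*$ of $\mathcal P$. It will satisfy (a) and the size conditions. In addition, for each $I$, one bead $Q_{J(I)}$ with $J(I)\subset I$ will contain $T_I$.

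*The necklace for $n\ge4$.* Here $\dim S\ge3$. Approximate $\sigma$ by a polygonal embedding that misses all $T_I$. Cut its image into short arcs, and for each $I$ choose one of them, with label $J(I)\subset I$, inside $\Sigma(q_I)$.

Add $T_I$ to that arc, together with polygonal arcs in $\Sigma(q_I)$ joining the curves of $T_I$ to it. These joining arcs can be chosen successively to avoid the other beads and the other sets $T_{I'}$, because compact sets of finite length do not separate connected open subsets of $S$. The resulting necklace has finite length.

*The necklace for $n=3$.* Thicken short subarcs of $\sigma(bN)$ to a necklace $(Q_J^0)$ with $\sigma(J)\subset Q^0_J$ and $\operatorname{diam}Q_J^0<\varepsilon/4$. Arrange that $q_I\in\operatorname{int}Q^0_{J(I)}$.

Lemma 10 gives $g$ with $|g-\mathrm{id}|<\varepsilon/4$ and $g(T_I)\subset\Sigma(q_I)\cap\operatorname{int}Q_{J(I)}^0$. The necklace $g^{-1}(Q_J^0)$ has all the required properties except possibly the bound on $\Lambda$.

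To obtain that bound we thin the beads. In each bead, join the two junctions by a locally polygonal arc through the interior. In the bead labelled $J(I)$, also join each disc of $T_I$ to this arc by a polygonal arc in the interior. The union of these arcs and the sets $T_I$ has an open neighbourhood $W$ with $\Lambda(W)<\varepsilon$.

In a given bead $Q$, let $W'$ be the component of $W\cap\operatorname{int}Q$ containing the arcs (without the junctions) and the discs. Thicken the arc between the junctions to a Jordan disc that lies in $W'$ apart from the junctions. Move the discs of $T_I$, if any, into it by a homeomorphism compactly supported in $W'$. The preimage of this Jordan disc is the new bead.

*The modification.* Given $\delta$, put $O_J=((1-t)Q_J)_r$. If $t>0$ and then $r>0$ are small, we have $O_J\subset\Omega\cap(Q_J)_\delta$ and
$$X(A_I)\subset(1-t)K_I\subset H(O_{J(I)}).$$
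Sets $O_J$ with adjacent labels intersect.

Let $p$ be the end of $I\in\mathcal P$ and the start of the next arc $I'$. Choose $y$ in the intersection of the two sets $O_J$ whose labels meet at $p$.

Let $\gamma^-$ run from $X(p)$ within $H(O_{J(I)})$ to $O_{J(I)}$, and then through the remaining sets $O_J$, $J\subset I$, in order, to $y$. Let $\gamma^+$ run from $y$ through the sets $O_J$, $J\subset I'$, in order, as far as $O_{J(I')}$, and then within $H(O_{J(I')})$ to $X(p)$. Insert these loops at all such points $p$, using Lemma 5.

Each $I$ now splits into consecutive arcs $J'$, in order-preserving correspondence with the arcs $J\subset I$ of $\mathcal P^*$. The arc $J'$ is mapped into $H(O_J)$, and its endpoints into $O_J$. These arcs form $\mathcal P'$. Relabel the beads accordingly, and apply Lemma 6(a) to each arc. This gives (b), and $X'(N)\subset\Omega$ follows from the convex hull property.

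The only modifications made at points of $A_I$ are the insertions at the two ends of $I$ and the absorptions inside $I$. So Lemma 8 gives (c). ∎

## 7. Proof of Theorem 1

### Preparations for infinitely many discs

By Sierpiński's theorem, no continuum is a disjoint union of at least two and at most countably many nonempty closed sets. So the $D_i$ are the components of the compact set $E$. Consequently, each $D_i$ has arbitrarily small open neighbourhoods $W$ with $bW\cap E=\emptyset$.

**Lemma 13.** *Let $X$ be a CMI of a model $N$, and let $W\subset R$ be open with $bW\cap E=\emptyset$. Suppose $X(\overline W\cap N)\subset H(O)$. Then there are a model $N'\subset N$ and a CMI $X'$ of $N'$, with the same flux, such that $X'(bM\cap W)\subset O$. It can be taken arbitrarily close to $X$ outside any given neighbourhood of $E\cap W$.*

*Proof.* Take the first disc $D_i\subset W$, and remove its interior from the model if necessary. By Lemmas 6(b) and 8, push $bD_i$ into $O$ while keeping the image of $\overline W$ in $H(O)$. Choose a neighbourhood $U$ of $D_i$ with $bU\cap E=\emptyset$, so small that the new map sends the part of $\overline U$ in the model into $O$.

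Repeat with the first disc in $W$ not covered by the neighbourhoods already chosen. It misses their closures, so the earlier inclusions can be retained. Use summable errors. By compactness of $E\cap W$, the process stops after finitely many steps. ∎

**Lemma 14.** *Let $X$ be a CMI of a model, $p_0\in M^\circ$, and $L>0$. There are a smaller model, a CMI $X'$ on it with the same flux and arbitrarily uniformly close to $X$, and a compact set $K\subset M^\circ$, such that every path from $p_0$ leaving $K$ has $X'$-length greater than $L$.*

*Proof.* We use the following stability property. Suppose the endpoints of a path are at intrinsic distance at least $L+1$ for a $C^1$ immersion of a compact surface. Then the path has length greater than $L$ for every map uniformly close enough to that immersion, with a tolerance independent of the path. To see this, cut the path at successive points at a small fixed intrinsic distance $r$. The images of consecutive points are at Euclidean distance $(1-o(1))r$.

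Remove $D_1,D_2,\dots$ in turn, applying (F2) each time. At step $j$, arrange that the closed intrinsic ball $K_j$ of radius $L+1$ about $p_0$ misses the boundary of the current model. Make all later errors so small that paths leaving $K_j$ keep length greater than $L$.

Since $\bigcap K_j$ misses the compact set $E$, so does some finite intersection $K=K_1\cap\dots\cap K_m$. Stop at step $m$. ∎

Call a model $N$, a partition $\mathcal P$ and compact sets $(A_I)_{I\in\mathcal P}$ *$\rho$-fine* if $A_I\cap bN=I$, $\operatorname{diam}A_I<\rho$, and every disc $D_i\subset N$ lies in some $A_I$.

Such data exist inside any given model, with $\mathcal P$ refining any given partition of its boundary. Remove finitely many discs so that each remaining disc has diameter less than $\rho/10$ and distance less than $\rho/10$ from $bN$. Take arcs of diameter less than $\rho/10$. Let $A_I$ be the closure of the union of $I$ and the remaining discs for which $I$ is a nearest arc.

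### The induction

Enlarge the gauge so that $h(t)\ge t/\log(e+1/t)$. Sets of zero $h$-measure then have Hausdorff dimension at most one. Fix $p_0\in M^\circ$.

At stage $k$ we will have numbers $\varepsilon_k,\rho_k>0$ and $\rho_k$-fine data $(N_k,\mathcal P_k,(A_I))$, with the first $k$ discs (as far as they exist) removed from $N_k$. We will also have a CMI $X_k:N_k\to\Omega$ with the flux of $F$, and an embedding $\sigma_k:bN_k\to S$. These will satisfy (10) for $\varepsilon=\varepsilon_k$.

*Start, in general.* Take $\varepsilon_0=1$. The shell $O=\Omega\setminus(1-t)\overline\Omega$ has $H(O)=\Omega$ by Lemma 7(c). Lemma 13 with $W=R$ and small $t$ gives $X_0$, close to $F$ on a prescribed compact subset of $M^\circ$, with $X_0(bM)$ within $\eta(1)/2$ of $S$.

Take sufficiently fine data, and distinct points $q_I\in S$ with $X_0(A_I)\subset B(q_I,\eta(1))$. Let $\sigma_0$ parametrize disjoint Jordan curves through these points in the required order. Such curves are obtained from any disjoint Jordan curves by a homeomorphism of $S$.

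*Start, for the last assertion of the theorem.* Take $\varepsilon_0=\varepsilon/4$ and $X_0=F$. Choose $\rho_0$ so that $F$ varies by less than $\eta(\varepsilon_0)/2$ between points at distance at most $6\rho_0$, and take $\rho_0$-fine data.

If $\eta$ is small in terms of $\Omega$ and $\varepsilon$, there is an embedding $\sigma_0:bN_0\to S$ within $\eta(\varepsilon_0)/2$ of $F$. In the first case, restrict the given embedding. In the second, use radial projection and general position. Then (10) holds.

*Step 1: the necklace.* Apply Proposition 12 to obtain $\mathcal Q_k$. Let $m_k>0$ be the least distance between disjoint beads. Choose
$$\varepsilon_{k+1}<\min(\varepsilon_k/4,\ m_k/10)\quad\text{with}\quad\Lambda\Big(\big(\textstyle\bigcup\mathcal Q_k\big)_{4\varepsilon_{k+1}}\Big)<\varepsilon_k.\tag{11}$$
Then choose $\delta$ much smaller than $\eta(\varepsilon_{k+1})$; the required ratio depends only on $\Omega$. The proposition provides $X'$, $\mathcal P_k'$ and the sets $O_J$.

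*Step 2: the remaining discs.* To each $p\in bM$ we assign a union $Z_k(p)$ of consecutive beads. For $p\in bN_k$, let it be a bead $Q_J$ with $p\in J$.

Choose a neighbourhood $V$ of the removed discs, with $bV\cap E=\emptyset$. Take it so thin that each remaining disc in $V$ is mapped by $X'$ into $O_J$, where $J\in\mathcal P_k'$ is a nearest arc. On the boundary of that disc put $Z_k=Q_J$.

Each disc in $E\setminus V$ lies in some $A_I$. By (c), we can cover $E\setminus V$ by finitely many open sets $W$ with $bW\cap E=\emptyset$, whose closures are pairwise disjoint and miss $E\cap V$, and which have the following property. For some $I$, the set $W$ lies within $\rho_k$ of $A_I$ and $X'(\overline W)\subset H(O^I)$.

Apply Lemma 13 to each $W$ with $O=O^I$. On $bM\cap W$, let $Z_k$ be the union of the beads used to define $O^I$.

Next apply Lemma 14 with $L=k+1$, and then (F1) to obtain an embedding if $n\ge5$. With small errors, the resulting map $X_{k+1}$ has values in $\Omega$ and satisfies
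$$X_{k+1}(p)\in Z_k(p)_{2\delta}\quad(p\in bM),\qquad X_{k+1}(J)\subset(Q_J)_{2\delta}\quad(J\in\mathcal P_k').\tag{12}$$
By (a) and fineness,
$$Z_k(p)\subset\sigma_k\big(bN_k\cap B(p,3\rho_k)\big)_{\varepsilon_k}\qquad(p\in bM).\tag{13}$$

Discs that come very near $bN_k$ are very small and lie in $V$. So there is $r_k>0$ with the following property:

$(\ast)$ For $p\in bN_k$, all the sets $Z_k(p')$ with $p'\in bM\cap B(p,r_k)$ lie in one union of two adjacent beads.

*Step 3: the next embedding.* Choose $\rho_{k+1}<\min(\rho_k/2,r_k/12)$. Take $\rho_{k+1}$-fine data inside the domain of $X_{k+1}$, with the first $k+1$ discs removed. Require that $\mathcal P_{k+1}$ refines $\mathcal P'_k$ on $bN_k$, and that $\operatorname{diam}X_{k+1}(A_I)<\delta$ for all $I\in\mathcal P_{k+1}$.

We construct $\sigma_{k+1}$ satisfying (10) for $\varepsilon_{k+1}$, and also
$$\sigma_{k+1}(p)\in Z_k(p)_{\varepsilon_{k+1}}\quad(p\in bN_{k+1}),\qquad\sigma_{k+1}(J)\subset(Q_J)_{\varepsilon_{k+1}}\quad(J\in\mathcal P_k').\tag{14}$$

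For $n\ge4$, project $X_{k+1}|_{bN_{k+1}}$ radially to $S$ and perturb it to an embedding. This moves points by $O(\delta)$, so (10) and (14) follow from (12).

For $n=3$, use (12) to choose distinct points $q_I$ with $X_{k+1}(A_I)\subset B(q_I,3\delta)$. If $I\subset J\in\mathcal P'_k$, take $q_I\in\operatorname{int}Q_J$. If $I$ lies on a new boundary circle $C$, take $q_I$ in the interior of a bead of $Z_k(C)$; note that $Z_k$ is constant on $C$.

Embed each old arc $J$ as an arc joining the junctions of $Q_J$ through its interior. This embeds $bN_k$. Beside these curves choose disjoint thin open strips, one for each new circle $C$. The strip for $C$ should lie in $Z_k(C)_\delta$, meet the interior of every bead of $Z_k(C)$, and meet no other bead.

Each strip is connected. So we can embed $C$ in it in such a way that a marked interior point of each arc $I\subset C$ lands in the interior of the bead containing $q_I$. Mark an interior point of each arc $I\subset bN_k$ as well.

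Finally, apply a homeomorphism supported in the interiors of the beads that carries every marked point to its $q_I$. The result is $\sigma_{k+1}$. This completes the induction.

### The limit

*Uniform convergence.* By (13) and (14), $Z_{k+1}(p)$ lies within $2\varepsilon_{k+1}$ of the union of the sets $Z_k(p')$ with $p'\in B(p,3\rho_{k+1})$. Iterating this and using (12), we get, for $l>k$ and $p\in bM$,
$$X_l(p)\in\bigcup_{p'\in bM\cap B(p,\,6\rho_{k+1})}Z_k(p')_{3\varepsilon_{k+1}}.\tag{15}$$

Every $p\in bM$ belongs to $bN_k$ for all large $k$. By $(\ast)$ and (15), all the maps $X_l$ with $l>k$ send $bM\cap B(p,r_k/2)$ into one set of diameter less than $4\varepsilon_k$. Since $bM$ is compact, $(X_l)$ is uniformly Cauchy on $bM$.

By the maximum principle, it converges uniformly on $M$ to a continuous map $\tilde F:M\to\overline\Omega$. By (12), $\tilde F(bM)\subset S$.

*The boundary.* Let $J'\in\mathcal P'_{k+1}$ be contained in $J\in\mathcal P'_k$. By (a) and (14), $Q_{J'}\subset(Q_J)_{2\varepsilon_{k+1}}$. Iterating and using (12) gives
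$$\tilde F(J)\subset(Q_J)_{4\varepsilon_{k+1}}\qquad(J\in\mathcal P_k').$$

Two distinct points of $bM$ lie in disjoint arcs of $\mathcal P'_k$ for large $k$. Their images are then at distance at least $m_k-8\varepsilon_{k+1}>0$. So $\tilde F$ is injective on the compact set $bM$, which proves assertion 2.

By (11), $\Lambda(\tilde F(bD_i))<\varepsilon_k$ for all large $k$. So each of these Jordan curves has zero $h$-measure, and assertion 3 follows.

*The interior.* At each stage, $X_{k+1}$ can be taken arbitrarily close to $X_k$ on any given compact subset of $M^\circ$. By harmonicity this also gives $C^1$ closeness. Use an exhaustion of $M^\circ$ by compact domains that contain the sets supplied by Lemma 14.

On each compact domain, being an immersion, being an embedding, and the length bound already obtained are stable under small $C^1$ changes. Choose all later errors small enough to preserve them in the limit. Then $\tilde F|_{M^\circ}$ is a complete CMI that approximates $F$, has the flux of $F$, and is injective if $n\ge5$.

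If an interior point were mapped to $S$, the maximum principle and strict convexity would force $\tilde F$ to be constant. Hence $\tilde F(M^\circ)\subset\Omega$. Together with $\tilde F(bM)\subset S$, this gives properness, and assertions 1 and 4 follow.

*Uniform approximation.* With the second choice of starting data, (13) and (15) show that for $p\in bM$ the point $\tilde F(p)$ lies within $2\varepsilon_0$ of $\sigma_0(bN_0\cap B(p,6\rho_0))$. So
$$|\tilde F-F|\le2\varepsilon_0+\eta(\varepsilon_0)<\varepsilon$$
on $bM$, and hence on $M$ by the maximum principle. This completes the proof of Theorem 1. ∎
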